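\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}


\begin{document}

\title[Sharp rates in a phase transition]{Sharp rates in the phase transition of a nonlinear heat equation with Robin's boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $\p_t\rho=\Delta\Phi(\rho)$ with the Robin boundary conditions of a slow bond of strength $\alpha$, we prove that $\int_0^{\rho}\sqrt{\Phi'}$ is a Lipschitz function of $\alpha/(1+\alpha)$, with values in $L^2$, on the whole range $\alpha\in[0,\infty]$. This gives the optimal rates $\alpha$ and $1/\alpha$ in the Neumann and periodic limits. The function $\Phi$ is only assumed continuous and nondecreasing, and the initial profile bounded. The proof rests on a weak-type estimate for the product of the flux and the linearized current. It also applies to general conductances and to reservoirs.
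\end{abstract}

\maketitle

\section{Introduction}

A microscopic defect in a particle system may survive in the scaling limit as a boundary condition. For exclusion processes on the discrete torus, a bond which is crossed at a rate of order $\alpha/n$ leads to the equation
\begin{equation}\label{her}
\begin{cases}
\p_t\rho=\Delta\Phi(\rho)\,, & t>0,\ u\in(0,1)\,,\\
\p_u\Phi(\rho)(t,0)=\p_u\Phi(\rho)(t,1)=\alpha\big(\Phi(\rho(t,0))-\Phi(\rho(t,1))\big)\,, & t>0\,,\\
\rho(0,u)=\rho_0(u)\,, & u\in(0,1)\,,
\end{cases}
\end{equation}
where $\Phi$ depends on the dynamics, see \cite{fl,fgn}. Denote its solution by $\rho^\alpha$. The value $\alpha=0$ gives Neumann's boundary conditions, and $\alpha=\infty$ stands for periodic ones. For $\Phi(r)=r$, Franco, Gon\c calves and Neumann \cite{fgn} proved that $\rho^\alpha$ converges in $L^2([0,T]\times[0,1])$ to $\rho^0$ as $\alpha\to0$ and to $\rho^\infty$ as $\alpha\to\infty$. They called this a phase transition.

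Here we determine the speed of this transition, for every continuous nondecreasing $\Phi:[0,1]\to[0,1]$ and every measurable $\rho_0:[0,1]\to[0,1]$. With $G(r)=\int_0^r\sqrt{\Phi'}$, our main theorem states that
\begin{equation*}
\big\|G(\rho^\alpha)-G(\rho^\beta)\big\|_{L^2([0,T]\times[0,1])}\;\le\;C(1+T)\,\Big|\frac{\alpha}{1+\alpha}-\frac{\beta}{1+\beta}\Big|
\end{equation*}
for all $\alpha,\beta\in[0,\infty]$, where $C$ is an absolute constant. The same bound holds for the time-integrated currents, uniformly in time. The heat equation, the porous medium equation, fast diffusion and the Stefan problem are all included. If $\Phi'$ is bounded below by a positive constant, one can replace $G(\rho)$ by $\rho$, and we show that this fails for the porous medium equation. We also prove lower bounds. For the heat equation they give the reverse inequality, with a constant depending on $\rho_0$ and $T$, for every profile which is not symmetric about $1/2$.

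The proof goes as follows. The slow bond is an atom of mass $1/\alpha$ in a measure $W$ which describes the resistance of the medium. Let $J$ be the flux, and let $w$ be the derivative of the time-integrated current with respect to $W$. The energy of $w$ is at most $Z=\int_0^T\|J_tw_t\|_\infty\,dt$. Controlling $w$ at the atom by its norm in $L^2(W)$ leads only to the rate $\alpha^{-1/2}$, and trace inequalities are not available because the diffusivity $\Phi'(\rho)$ may vanish. We use instead that the diffusivity cannot be small on a long interval through which a flux is passing. This gives a weak-type bound on $\|J_tw_t\|_\infty$ in terms of the energy, and from it the inequality $Z\le C(1+T)\sqrt Z$.

The result of \cite{fgn} has been extended to nonlinear equations in contact with reservoirs. De Paula, Gon\c calves and Neumann \cite{dgn} treated the porous medium equation. Ara\'ujo, Gon\c calves, Neumann and Ricciuti \cite{agnr} treated the functions $\Phi$ of a class of zero-range processes, for profiles lying below the stationary ones. These works, which are the closest to ours, prove convergence by compactness and give no rate. We obtain first-order rates for the problem of \cite{agnr}, for all bounded profiles. The boundary law of \cite{dgn} is linear in $\rho$ instead of $\Phi(\rho)$, and we do not cover it.

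More is known when the diffusion is linear. Continuity of the transition in the sense of Dirichlet forms is proved in \cite{ls}, rates for resolvents of the Robin Laplacian are studied in \cite{bbbt}, and rates for semilinear transmission problems in higher dimension are given in \cite{f}. For the one-phase Stefan problem, an order of convergence in the Neumann limit is obtained in \cite{bt}. The new point here is the optimal rate for an arbitrary nonlinearity. Several tools are borrowed: the measure $W$ comes from \cite{fl}, the uniqueness proof is the classical $H^{-1}$ argument (see \cite{v}), and proving a weak-type bound through a special function of two variables is in the spirit of Burkholder's method (see \cite{o}). No particle system is used.

Section \ref{s2} contains the definitions and the results. In Section \ref{s3} we prove uniqueness, by a computation which also settles the range $\alpha\le1$. The main estimate is in Section \ref{s4}. We deduce the upper bounds in Section \ref{s5} and prove the lower bounds in Section \ref{s6}. The approximation by smooth solutions is left to the Appendix.

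\textbf{Notations:} We write $\bb T=\bb R/\bb Z$. The inner product of $L^2[0,1]$ is $\<\cdot,\cdot\>$, the norm of $L^p[0,1]$ is $\|\cdot\|_p$, and that of $L^p([0,T]\times[0,1])$ is $\|\cdot\|_{p,T}$. A subscript $t$ indicates the time, not a derivative. We put $[H]=H(0)-H(1)$, $\theta_\alpha=\alpha/(1+\alpha)$ and $\theta_\infty=1$. The letter $C$ denotes absolute constants.

\section{Statement of results}\label{s2}

Fix $T>0$, a continuous nondecreasing $\Phi:[0,1]\to[0,1]$ and a measurable $\rho_0:[0,1]\to[0,1]$. Any bounded profile and any continuous nondecreasing nonlinearity can be brought to this form by affine changes of $\rho$, $\Phi$ and $t$. Let $\Phi'$ be the almost everywhere derivative of $\Phi$, and let $G(r)=\int_0^r\sqrt{\Phi'(s)}\,ds$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{G}
\big(G(r)-G(s)\big)^2\le(r-s)\big(\Phi(r)-\Phi(s)\big)\,.
\end{equation}
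If $\Phi$ is $L$-Lipschitz, then $|\Phi(r)-\Phi(s)|\le\sqrt L\,|G(r)-G(s)|$.

Solutions are measurable functions $\rho:[0,T]\times[0,1]\to[0,1]$. Two of them are identified if they agree almost everywhere at each time. We write $\Pi_t=\int_0^t\Phi(\rho_s)\,ds$, and we use the continuous version of $\Pi_t$ when there is one.

\begin{definition}\label{d1}
Let $\alpha\in[0,\infty]$. We call $\rho$ a weak solution of \eqref{her} if, for every $t\in[0,T]$, the function $\Pi_t$ has a Lipschitz derivative $Q_t=\p_u\Pi_t$, with $\p_uQ_t=\rho_t-\rho_0$, and
\begin{equation}\label{bc}
Q_t(0)=Q_t(1)\,,\qquad(1-\theta_\alpha)\,Q_t(0)=\theta_\alpha\,[\Pi_t]\,.
\end{equation}
\end{definition}

This is \eqref{her} integrated in time. Test functions which do not depend on time show that the weak solutions of \cite{fgn} satisfy this definition.

\begin{definition}\label{d2}
Fix $r_0,r_1\in[0,1]$ and $k_0,k_1>0$, and let $\kappa\in[0,\infty]$. Weak solutions of the problem with reservoirs are defined as above, with \eqref{bc} replaced by
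\begin{equation}\label{res}
Q_t(0)=\kappa k_0\big(\Pi_t(0)-t\Phi(r_0)\big)\,,\qquad Q_t(1)=\kappa k_1\big(t\Phi(r_1)-\Pi_t(1)\big)\,.
\end{equation}
For $\kappa=\infty$ this means $\Pi_t(i)=t\Phi(r_i)$, $i=0,1$.
\end{definition}

For positive parameters, both problems are instances of the equation $\p_t\rho=\frac{d}{du}\frac{d}{dW}\Phi(\rho)$.

\begin{definition}\label{d3}
Let $\bb I$ be $\bb T$ or $[0,1]$, and let $W\ge du$ be a finite measure on $\bb I$. We call $\rho$ a weak solution associated to $W$ if, for every $t\in[0,T]$, there is a Lipschitz function $Q_t$ on $\bb I$ such that $\p_uQ_t=\rho_t-\rho_0$ and
\begin{equation}\label{eqW}
\int_{\bb I}Q_tH\,dW+\<\Pi_t,\p_uH\>=t\,b(H)
\end{equation}
for all Lipschitz $H$ on $\bb I$. Here $b=0$ if $\bb I=\bb T$, and $b(H)=\Phi(r_1)H(1)-\Phi(r_0)H(0)$ if $\bb I=[0,1]$.
\end{definition}

Take first $H$ supported in $(0,1)$, and then integrate by parts for a general $H$. This shows that, for $\alpha,\kappa\in(0,\infty]$, Definitions \ref{d1} and \ref{d2} are equivalent to Definition \ref{d3} with, respectively,
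\begin{equation}\label{W}
W=du+\frac1\alpha\,\delta_0\ \text{ on }\bb T\,,\qquad W=du+\frac1{\kappa k_0}\,\delta_0+\frac1{\kappa k_1}\,\delta_1\ \text{ on }[0,1]\,.
\end{equation}

\begin{proposition}\label{wp}
Each of the three problems has a unique weak solution.
\end{proposition}

We denote these solutions by $\rho^\alpha$, $\varrho^\kappa$ and $\rho^W$, and we compare two solutions through
\begin{equation*}
\mc D(\rho,\tilde\rho)=\big\|G(\rho)-G(\tilde\rho)\big\|_{2,T}+\sup_{t\le T}\|Q_t-\tilde Q_t\|_2\,.
\end{equation*}
The second term controls $\rho_t-\tilde\rho_t$ in $H^{-1}$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $\alpha,\beta\in[0,\infty]$,
\begin{equation*}
\mc D(\rho^\alpha,\rho^\beta)\le C(1+T)\,|\theta_\alpha-\theta_\beta|\,.
\end{equation*}
In particular, $\mc D(\rho^\alpha,\rho^0)\le C(1+T)\,\alpha$ and $\mc D(\rho^\alpha,\rho^\infty)\le C(1+T)/\alpha$.
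\end{theorem}

The rate cannot be improved for any $\Phi$ and $\rho_0$, unless the slow bond has no effect at all.

\begin{theorem}\label{lower}
Suppose that the solutions $\rho^\alpha$, $\alpha\in[0,\infty]$, are not all equal. Then there is $c=c(\Phi,\rho_0,T)>0$ such that, for all $\alpha,\beta\in[0,\infty]$,
\begin{enumerate}
\item[(a)] $\|\rho^\alpha-\rho^\beta\|_{1,T}+\|\Phi(\rho^\alpha)-\Phi(\rho^\beta)\|_{1,T}\ge c\,|\theta_\alpha-\theta_\beta|$;
\item[(b)] both $\sup_{t\le T}\|Q^\alpha_t-Q^\infty_t\|_2$ and $\|\Phi(\rho^\alpha)-\Phi(\rho^\infty)\|_{2,T}$ are at least $c/(1+\alpha)$.
\end{enumerate}
For $\Phi(r)=r$, the hypothesis holds if and only if $\rho_0$ is not symmetric about $1/2$.
\end{theorem}

Under this hypothesis, $\|G(\rho^\alpha)-G(\rho^\infty)\|_{2,T}$ is thus of exact order $1/(1+\alpha)$ for every Lipschitz $\Phi$. If $\Phi$ is bi-Lipschitz, then $\|\rho^\alpha-\rho^\beta\|_{2,T}$ is of exact order $|\theta_\alpha-\theta_\beta|$. For degenerate equations, $G$ cannot be removed.

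\begin{proposition}\label{pme}
Let $\Phi(r)=r^m$ with $m>1$. There are a profile $\rho_0$ and constants $c>0$, $\gamma<1$ such that $\|\rho^\alpha-\rho^0\|_{2,T}\ge c\,\alpha^\gamma$ for all $\alpha\in[0,1]$.
\end{proposition}

The density itself still converges, even when $\Phi$ has flat parts.

\begin{corollary}\label{L1}
For every $\beta\in[0,\infty]$, $\sup_{t\le T}\|\rho^\alpha_t-\rho^\beta_t\|_2\to0$ as $\alpha\to\beta$. If $\rho_0$ has finite variation $\Var(\rho_0)$ on $\bb T$, then
\begin{equation*}
\sup_{t\le T}\|\rho^\alpha_t-\rho^\beta_t\|_1\le C\big((1+T)\Var(\rho_0)\,|\theta_\alpha-\theta_\beta|\big)^{1/2}\,.
\end{equation*}
\end{corollary}

We do not know whether the exponent $1/2$ in this corollary can be replaced by $1$ for general $\Phi$. For large $\alpha$, Theorem \ref{main} is a particular case of a stability result with respect to $W$.

\begin{theorem}\label{cond}
If $W\ge du$ and $\tilde W\ge du$ are finite measures on $\bb I$, then
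\begin{equation*}
\mc D(\rho^W,\rho^{\tilde W})\le C(1+T)\,|W-\tilde W|(\bb I)\,.
\end{equation*}
\end{theorem}

\begin{corollary}\label{cres}
For $\kappa,\kappa'\in(0,\infty]$,
\begin{equation*}
\mc D(\varrho^\kappa,\varrho^{\kappa'})\le C(1+T)\Big(\frac1{k_0}+\frac1{k_1}\Big)\Big|\frac1\kappa-\frac1{\kappa'}\Big|\,.
\end{equation*}
If $\Phi$ is $L$-Lipschitz, then $\mc D(\varrho^\kappa,\varrho^{\kappa'})\le K\,|\theta_\kappa-\theta_{\kappa'}|$ for all $\kappa,\kappa'\in[0,\infty]$, where $K$ depends only on $T$, $L$, $k_0$ and $k_1$.
\end{corollary}

The nonlinearities of \cite{agnr} are bi-Lipschitz on bounded intervals. Hence the two limits proved there hold with the rates $\kappa$ and $1/\kappa$.

\section{Uniqueness of weak solutions}\label{s3}

When two solutions $\rho$ and $\tilde\rho$ are compared, we always write
\begin{equation*}
f=\rho-\tilde\rho\,,\qquad h=\Phi(\rho)-\Phi(\tilde\rho)\,,\qquad P=\Pi-\tilde\Pi\,,\qquad q=Q-\tilde Q\,.
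\end{equation*}
Thus $\p_uq=f$ and $fh\ge0$. If $t\mapsto f_t$ is weakly continuous in $L^2[0,1]$, then at every Lebesgue point of the $L^2$-valued map $t\mapsto h_t$,
\begin{equation}\label{leb}
\lim_{s\to t}\frac{\<f_t+f_s,P_t-P_s\>}{t-s}=2\<f_t,h_t\>\,.
\end{equation}

\begin{proposition}\label{uniq}
There is at most one weak solution associated to $W$.
\end{proposition}

\begin{proof}
By \eqref{eqW}, $q_0=0$ and $\int(q_t-q_s)H\,dW=-\<P_t-P_s,\p_uH\>$. The choice $H=q_t-q_s$ gives $\|q_t-q_s\|_2^2\le2|t-s|$. Since $f=\p_uq$ is bounded, it is weakly continuous in time. The choice $H=q_t+q_s$ gives
\begin{equation*}
\int q_t^2\,dW-\int q_s^2\,dW=-\<f_t+f_s,P_t-P_s\>\,.
\end{equation*}
So $\int q_t^2\,dW$ is Lipschitz in $t$, and nonincreasing by \eqref{leb}. Hence $q=0$ and $f=0$.
\end{proof}

The next proposition includes uniqueness for the Neumann problem.

\begin{proposition}\label{small}
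\textup{(a)} If $\rho$ and $\tilde\rho$ are weak solutions of \eqref{her} with parameters $\alpha,\beta\in[0,1]$, then $\mc D(\rho,\tilde\rho)\le7T|\alpha-\beta|$.

\textup{(b)} If $\Phi$ is $L$-Lipschitz and $\kappa,\kappa'\in[0,1]$, then weak solutions with reservoirs satisfy $\mc D(\varrho^\kappa,\varrho^{\kappa'})\le K|\kappa-\kappa'|$, with $K=K(T,L,k_0,k_1)$.
\end{proposition}

\begin{proof}
In both cases $f=\Delta P$ is bounded and $P$ is Lipschitz in time, so $f$ is weakly continuous in time. Put $S=\sup_{t\le T}\|q_t\|_2$ and $D=\int_0^T\<f_t,h_t\>\,dt$. By \eqref{G}, it is enough to bound $S+\sqrt D$.

(a) Let $\mc E(H,\tilde H)=\<\p_uH,\p_u\tilde H\>+\alpha[H][\tilde H]$ and $g_t=[\tilde\Pi_t]$. The function $g$ is $1$-Lipschitz and $g_0=0$. By \eqref{bc}, $q_t(0)=q_t(1)=\alpha[P_t]+(\alpha-\beta)g_t$. Integrating by parts, for Lipschitz $H$,
\begin{equation*}
\mc E(P_t,H)=-\<f_t,H\>-(\alpha-\beta)\,g_t\,[H]\,.
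\end{equation*}
Add this identity at the times $t$ and $s$, with $H=P_t-P_s$. We see that $\mc E(P_t,P_t)$ is Lipschitz in $t$, and \eqref{leb} gives its derivative. After an integration by parts in time,
\begin{equation*}
\frac12\,\mc E(P_t,P_t)+\int_0^t\<f_s,h_s\>\,ds=-(\alpha-\beta)\Big(g_t[P_t]-\int_0^t(\p_sg_s)[P_s]\,ds\Big)\,.
\end{equation*}
Since $|[P_s]|\le S$, both $S^2/2$ and $D$ are at most $2T|\alpha-\beta|S$. Hence $S\le4T|\alpha-\beta|$ and $D\le8T^2|\alpha-\beta|^2$.

(b) Now take $\mc E(H,\tilde H)=\<\p_uH,\p_u\tilde H\>+\kappa\sum_ik_iH(i)\tilde H(i)$ and $g^i_t=\tilde\Pi_t(i)-t\Phi(r_i)$, for $i=0,1$. By \eqref{res},
\begin{equation*}
\mc E(P_t,H)=-\<f_t,H\>-(\kappa-\kappa')\sum_ik_i\,g^i_t\,H(i)\,.
\end{equation*}
As above, $S^2/2$ and $D$ are at most $2T(k_0+k_1)|\kappa-\kappa'|\sup_t\|P_t\|_\infty$. Since $h^2\le Lfh$, we have $\|P_t\|_\infty\le\|P_t\|_1+S\le\sqrt{TLD}+S$, and the claim follows.
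\end{proof}

\section{Flux and energy estimates}\label{s4}

Throughout this section the data are \emph{smooth}. This means that $\Phi\in C^\infty[0,1]$ with $\Phi'>0$, that $W=\omega\,du$ with $1\le\omega\in C^\infty(\bb I)$, and that $\rho_0\in C^\infty(\bb I)$. If $\bb I=[0,1]$, we also require $\rho_0=r_i$ near $u=i$, so that the compatibility conditions of all orders hold. We use the following facts from the classical theory of uniformly parabolic equations \cite[Chapters IV and V]{lsu}. The problem
\begin{equation*}
\p_t\rho=\p_u\big(\omega^{-1}\p_u\Phi(\rho)\big)\,,\qquad\rho(0,\cdot)=\rho_0\,,\qquad\rho(t,i)=r_i\ \text{ if }\bb I=[0,1]\,,
\end{equation*}
has a unique solution in $C^\infty([0,T]\times\bb I)$, with values in $[0,1]$. If $\omega$ depends smoothly on a parameter, so does the solution, by the Schauder estimates for the difference quotients.

\subsection{The flux}

Let $a=\Phi'(\rho)$ and $J=\omega^{-1}\p_u\Phi(\rho)$. Then $\rho=\rho^W$, with $Q_t=\int_0^tJ_s\,ds$. Since $\p_t\rho=\p_uJ$,
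\begin{equation}\label{eqJ}
\omega\,\p_tJ=\p_u(a\,\p_uJ)\,,\qquad\p_uJ=0\ \text{ on }\p\bb I\,.
\end{equation}
The next lemma takes the place of a lower bound on $a$.

\begin{lemma}\label{R}
If $J_t$ does not vanish on an interval $I\subset\bb I$, then $\int_I|J_t|\,a_t^{-1}\,du\le1$.
\end{lemma}

\begin{proof}
We have $J/a=\p_u\rho/\omega$. So $\rho_t$ is monotone on $I$, and the integral is at most $\int_I|\p_u\rho_t|\,du\le1$.
\end{proof}

\begin{lemma}\label{flux}
For $t\in(0,T]$, $\|J_t\|_\infty\le M(t):=2+(4/t)^{2/3}$.
\end{lemma}

\begin{proof}
The mean $\bar J=\int J_t\,dW/W(\bb I)$ does not depend on $t$, and $|\bar J|\le1$. Indeed, $\int J_t\,dW$ is $0$ on the torus and $\Phi(r_1)-\Phi(r_0)$ on the interval. Put $\bar v(u)=\Phi(\rho_0(0))+\bar J\int_0^u\omega$. This function takes values in $[0,1]$ and agrees with $\Phi(\rho_t)$ on $\p\bb I$. Let $\Psi$ be a primitive of $\Phi$ and $e(t)=\int(J_t-\bar J)^2\,dW$. Integrating by parts,
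\begin{equation*}
\frac{d}{dt}\int\big(\Psi(\rho_t)-\bar v\rho_t\big)\,du=-e(t)\,,\qquad e'(t)=-2\int a\,(\p_uJ)^2\,du\,.
\end{equation*}
The map $r\mapsto\Psi(r)-\bar v(u)r$ is $1$-Lipschitz, so $\int_0^Te\le1$. As $e$ is nonincreasing, $e(t/2)\le2/t$. Therefore
\begin{equation}\label{diss}
\int_{t/2}^t\int a\,(\p_uJ)^2\,du\,ds\le\frac1t\,.
\end{equation}

Suppose that $N=\|J_t\|_\infty>2$, and let $s\le t$. By the maximum principle for \eqref{eqJ}, $\|J_s\|_\infty\ge N$. Moreover $J_s$ takes the value $\bar J$. So there is an interval $I$ on which $|J_s|\ge N/2$, and along which $|J_s|$ goes from $N/2$ to $N$. By Lemma \ref{R},
\begin{equation*}
\frac{N^2}4\le\int_Ia\,(\p_uJ_s)^2\,du\int_I\frac{du}a\le\frac2N\int a\,(\p_uJ_s)^2\,du\,.
\end{equation*}
Together with \eqref{diss}, this gives $N^3\le16/t^2$.
\end{proof}

\subsection{Energy of the linearized current}

Take two distinct smooth densities $\omega^0,\omega^1\ge1$. Put
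\begin{equation*}
\delta=\|\omega^1-\omega^0\|_1\,,\qquad\nu=(\omega^1-\omega^0)/\delta\,,\qquad\omega^\sigma=\omega^0+\sigma\delta\nu\,,\quad\sigma\in[0,1]\,.
\end{equation*}
We fix $\sigma$, omit it from the notation, and define $w=\delta^{-1}\p_\sigma Q$. Then $\p_uw=\delta^{-1}\p_\sigma\rho$. Differentiating the identity $\omega\,\p_tQ=\p_u\Phi(\rho)$ in $\sigma$, we get
\begin{equation}\label{eqw}
\omega\,\p_tw=\p_u(a\,\p_uw)-\nu J\,,\qquad\p_uw=0\ \text{ on }\p\bb I\,,\qquad w_0=0\,.
\end{equation}

\begin{proposition}\label{key}
We have
\begin{equation*}
\sup_{t\le T}\int w_t^2\,dW+\int_0^T\!\!\int a\,(\p_uw)^2\,du\,dt\le C(1+T)^2\,.
\end{equation*}
\end{proposition}

\begin{proof}
Let $z=Jw$ and $Z=\int_0^T\|z_t\|_\infty\,dt$, which is finite by smoothness. Multiplying \eqref{eqw} by $w$ and using $\|\nu\|_1=1$, we obtain
\begin{equation}\label{en}
\sup_{t\le T}\int w_t^2\,dW\le2Z\,,\qquad\int_0^T\!\!\int a\,(\p_uw)^2\,du\,dt\le Z\,.
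\end{equation}
So we must prove that $Z\le C(1+T)^2$, and we may assume $Z>0$.

Fix $\tau\in(0,T/2]$ and put $M=M(\tau)$, so that $|J|\le M$ at all times in $[\tau,2\tau]$. Below, $\iint$ is the integral over $[\tau,2\tau]\times\bb I$ with respect to $dt\,du$. Let $B(j,x)$ be a smooth function, with partial derivatives denoted by $B_1$, $B_2$, $B_{11}$, and so on, and evaluated at $(J,w)$. By \eqref{eqJ} and \eqref{eqw},
\begin{equation*}
\frac d{dt}\int B\,dW=-\int a\Big(B_{11}(\p_uJ)^2+2B_{12}\,\p_uJ\,\p_uw+B_{22}(\p_uw)^2\Big)du-\int\nu JB_2\,du\,.
\end{equation*}
Hence, if $B\ge0$ and $B_{22}\ge0$,
\begin{equation}\label{B}
\iint aB_{11}(\p_uJ)^2\le\int B(J_\tau,w_\tau)\,dW+2\iint a\,|B_{12}\,\p_uJ\,\p_uw|+\int_\tau^{2\tau}\|JB_2\|_\infty\,dt\,.
\end{equation}

\emph{Step 1: a Caccioppoli inequality.} Let $X=\iint a\,w^2(\p_uJ)^2$. For $B=j^2x^2$, the inequalities \eqref{B} and \eqref{en} give
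\begin{equation*}
2X\le2M^2Z+8M\sqrt{XZ}+2M^2Z\le X+20M^2Z\,.
\end{equation*}
Thus $X\le20M^2Z$.

\emph{Step 2: the dissipation where $|z|$ is of order $\Lambda$.} Fix once and for all a smooth even convex function $F$ which vanishes near $0$, and such that $F''$ has compact support and $F''\ge1$ on $[1,2]$. For $\Lambda>0$, let
\begin{equation*}
B(j,x)=\Lambda\,|x|\,F(y)\,,\qquad y=jx/\Lambda\,.
\end{equation*}
This function is nonnegative. It is smooth, because it vanishes near the line $x=0$. Its derivatives are
\begin{align*}
B_2&=\Lambda\sgn(x)\big(F(y)+yF'(y)\big)\,,& B_{11}&=\Lambda^{-1}|x|^3F''(y)\,,\\
B_{12}&=|x|\big(2F'(y)+yF''(y)\big)\,,& B_{22}&=j\sgn(x)\big(2F'(y)+yF''(y)\big)\,.
\end{align*}
Both $j\sgn(x)$ and $2F'(y)+yF''(y)$ have the sign of $y$, so $B_{22}\ge0$. Since $F'$ and $yF''$ are bounded,
\begin{equation*}
B\le C|j|x^2\,,\qquad|B_2|\le C|jx|\,,\qquad|B_{12}|\le C|x|\,,
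\end{equation*}
uniformly in $\Lambda$. By \eqref{B}, \eqref{en} and Step 1,
\begin{equation}\label{lev}
\iint aB_{11}(\p_uJ)^2\le CMZ+C\sqrt{XZ}+CMZ\le CMZ\,.
\end{equation}

\emph{Step 3: the weak-type bound.} Let $\Lambda\ge M\sqrt{2Z}$, and let $t\in[\tau,2\tau]$ be such that $\|z_t\|_\infty>2\Lambda$. By \eqref{en}, $\min_u|z_t|\le M\|w_t\|_2\le\Lambda$. So there is an interval $I$ on which $\Lambda\le|z_t|\le2\Lambda$, and at whose endpoints $|z_t|$ equals $\Lambda$ and $2\Lambda$. On $I$ the flux does not vanish, and
\begin{equation*}
\frac{w^2}{|J|}=\frac{|w|^3}{|z|}\le\frac{|w|^3}\Lambda\le B_{11}\,.
\end{equation*}
By the Cauchy--Schwarz inequality and Lemma \ref{R},
\begin{align*}
\Lambda^2\le\int_I\frac{a\,(\p_uz)^2}{|J|}\,du\int_I\frac{|J|}a\,du
&\le2\int_Ia\Big(\frac{w^2}{|J|}(\p_uJ)^2+|J|(\p_uw)^2\Big)du\\
&\le2\int_{\bb I}a\Big(B_{11}(\p_uJ)^2+M(\p_uw)^2\Big)du\,.
\end{align*}
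Integrating over all such $t$, and using \eqref{lev} and \eqref{en}, we find
\begin{equation}\label{weak}
\big|\{t\in[\tau,2\tau]:\|z_t\|_\infty>2\Lambda\}\big|\le\frac{CMZ}{\Lambda^2}\qquad\text{for }\Lambda\ge M\sqrt{2Z}\,.
\end{equation}

\emph{Step 4: summation.} Let $\Lambda_0=\max\{M\sqrt{2Z},\sqrt{MZ/\tau}\}$. Integrating \eqref{weak} over $\Lambda\ge\Lambda_0$,
\begin{equation*}
\int_\tau^{2\tau}\|z_t\|_\infty\,dt\le2\Lambda_0\tau+\frac{CMZ}{\Lambda_0}\le C\big(M\tau+\sqrt{M\tau}\,\big)\sqrt Z\le C(\tau+\tau^{1/6})\sqrt Z\,.
\end{equation*}
The sum over $\tau=2^{-k}T$, $k\ge1$, gives $Z\le C(T+T^{1/6})\sqrt Z$, which ends the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We first complete the proof of Proposition \ref{wp}. Then we prove Theorem \ref{cond}, and we deduce the main theorem and the two corollaries.

\begin{proof}[Proof of Proposition \ref{wp}]
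Uniqueness was proved in Section \ref{s3}. The existence of $\rho^W$ is part of Proposition \ref{app}, and by \eqref{W} it covers $\alpha,\kappa>0$. For the Neumann problem, let $\hat\rho$ be the periodic solution with initial profile $\rho_0(2|u|)$, $|u|\le1/2$. It is even by uniqueness, so $\hat Q_t$ is odd and vanishes at $0$ and $1/2$. Then $\hat\rho(t/4,u/2)$ is a weak solution for $\alpha=\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
For smooth data we have $\p_\sigma Q=\delta w$ and $\p_\sigma G(\rho)=\delta\sqrt a\,\p_uw$. Integrating in $\sigma$ and applying Proposition \ref{key}, we get
\begin{equation*}
\mc D(\rho^{\omega^0du},\rho^{\omega^1du})\le C(1+T)\,\|\omega^1-\omega^0\|_1\,.
\end{equation*}
In general, approximate $W$ and $\tilde W$ as in the Appendix, with the same $\Phi_n$ and $\rho_{0,n}$. Since $\|\omega_n-\tilde\omega_n\|_1\le|W-\tilde W|(\bb I)$, the result follows from Proposition \ref{app}.
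\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha,\beta\le1$, then $|\alpha-\beta|\le4|\theta_\alpha-\theta_\beta|$, and we apply Proposition \ref{small}(a). If $\alpha,\beta\ge1$, then $|\alpha^{-1}-\beta^{-1}|\le4|\theta_\alpha-\theta_\beta|$, and we apply Theorem \ref{cond} to the first measure in \eqref{W}. If $\alpha<1<\beta$, we use the triangle inequality through $\rho^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cres}]
The first bound is Theorem \ref{cond} for the second measure in \eqref{W}. The second follows from it and from Proposition \ref{small}(b), as in the previous proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{L1}]
Consider smooth data on $\bb T$. The difference of two solutions with the same $\Phi$ and $\omega$ solves $\p_ty=\p_u(\omega^{-1}\p_u(\tilde ay))$ for a smooth $\tilde a>0$. The derivative $\p_u\rho$ solves $\p_ty=\Delta(ay/\omega)$. Both equations preserve mass and positivity, so they contract the $L^1$ norm. Now use Proposition \ref{app}, with profiles smoothed by convolution, and lower semicontinuity. We find that $\rho_0\mapsto\rho^\alpha_t$ is a contraction in $L^1$ and that $\Var(\rho^\alpha_t)\le\Var(\rho_0)$, for $\alpha>0$. Both facts extend to $\alpha=0$, because $\rho^\alpha_t\to\rho^0_t$ weakly by Theorem \ref{main}.

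Compare $f_t=\rho^\alpha_t-\rho^\beta_t=\p_uq_t$ with its average over $[u,u+\ell]$. For every $\ell>0$, this gives
\begin{equation*}
\|f_t\|_1\le2\ell\Var(\rho_0)+2\ell^{-1}\|q_t\|_1\,.
\end{equation*}
Optimizing in $\ell$ and applying Theorem \ref{main} proves the second claim. The first follows by approximating $\rho_0$ in $L^1$ by profiles of finite variation, since $|f|\le1$.
\end{proof}

\section{Optimality of the rates}\label{s6}

We use the elementary inequality
\begin{equation}\label{int}
\sup_{[0,\ell]}|\p_uH|\le C\ell^{-2}\int_0^\ell|H|\,du+\int_0^\ell|\Delta H|\,du\,.
\end{equation}
It is obtained by comparing $\p_uH$ with its average against a smooth probability density supported in $(0,\ell)$.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $Y^\alpha_t=Q^\alpha_t(0)+[\Pi^\alpha_t]$. By \eqref{bc},
\begin{equation}\label{Y}
Q^\alpha_t(0)=\theta_\alpha Y^\alpha_t\,,\qquad[\Pi^\alpha_t]=(1-\theta_\alpha)Y^\alpha_t\,.
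\end{equation}
If $Y^\beta\equiv0$ for some $\beta$, then $\rho^\beta$ satisfies \eqref{bc} for every $\alpha$, which is excluded by the hypothesis. We have $Y^\beta_t=Q^\beta_t(0)-\int_0^1Q^\beta_t\,du$, and $Q^\beta$ is continuous, and $1$-Lipschitz in $u$. So Theorem \ref{main} implies that $\beta\mapsto Y^\beta$ is continuous from $[0,\infty]$ to $C[0,T]$. By compactness,
\begin{equation}\label{mu}
\mu:=\inf_{\beta\in[0,\infty]}\int_0^T|Y^\beta_t|\,dt>0\,.
\end{equation}

(a) Compare $\rho^\alpha$ with $\rho^\beta$. By \eqref{Y},
\begin{equation*}
(\theta_\alpha-\theta_\beta)\,Y^\beta_t=(1-\theta_\alpha)\,q_t(0)-\theta_\alpha[P_t]\,.
\end{equation*}
The right-hand side is at most $\|q_t\|_\infty$ in absolute value. By \eqref{int}, $\|q_t\|_\infty\le C\|h\|_{1,T}+\|f_t\|_1$. Integrating in $t$ proves (a).

(b) Compare $\rho^\alpha$ with $\rho^\infty$, and put $d=1/(1+\alpha)$. By \eqref{Y} and \eqref{mu}, there is $t$ such that $|[P_t]|\ge\mu d/T$. Since $|[P_t]|\le\|q_t\|_2$, the first bound follows. Moreover,
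\begin{equation*}
(\mu d/T)^2\le4\|P_t\|_\infty^2\le4\|P_t\|_2\big(\|P_t\|_2+2\|q_t\|_2\big)\,,
\end{equation*}
and $\|q_t\|_2\le C(1+T)d$ by Theorem \ref{main}. Hence $\|P_t\|_2\ge c\,d$. The second bound now follows from $\|P_t\|_2\le\sqrt T\,\|h\|_{2,T}$.

Finally, by \eqref{Y}, all the solutions coincide if and only if $[\Pi^0_t]=0$ for all $t\le T$. If $\Phi(r)=r$ and $\rho_0=\sum_{k\ge0}c_k\cos(k\pi u)$, then
\begin{equation*}
\p_t[\Pi^0_t]=2\sum_{k\text{ odd}}c_k\,e^{-k^2\pi^2t}\,.
\end{equation*}
This series is analytic in $t>0$. It vanishes on $(0,T)$ exactly when $c_k=0$ for all odd $k$, that is, when $\rho_0$ is symmetric about $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pme}]
Let $\mc B(t,x)$ be a Barenblatt solution of $\p_t\mc B=\Delta\mc B^m$ on the line, see \cite{v}. It is even in $x$ and positive at $x=0$. If its mass is small enough, then for $1\le t\le1+T$ it is bounded by $1$ and vanishes for $|x|\ge1/2$. With $\rho_0(u)=\mc B(1,1-u)$, we have $\rho^0_t(u)=\mc B(1+t,1-u)$. Since $[\Pi^0_t]<0$ for $t>0$, \eqref{mu} holds. By \eqref{Y},
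\begin{equation*}
\int_0^T|Q^\alpha_t(0)|\,dt\ge\mu\alpha/2\qquad\text{for }0<\alpha\le1\,.
\end{equation*}
In particular $N=\|\rho^\alpha-\rho^0\|_{2,T}>0$, and we may assume $N\le1$. Put $p=\min\{m,2\}$. On $[0,1/2]$ we have $\rho^0=0$, hence $\Delta\Pi^\alpha_t=\rho^\alpha_t-\rho^0_t$ and $0\le\Pi^\alpha_t\le\int_0^T|\rho^\alpha_s-\rho^0_s|^p\,ds$. By \eqref{int} and H\"older's inequality, for $\ell\le1/2$,
\begin{equation*}
\mu\alpha\le K\big(\ell^{-2}N^p+\ell^{1/2}N\big)\,,
\end{equation*}
where $K$ depends only on $T$ and $m$. The choice $\ell=\frac12N^{2(p-1)/5}$ gives the claim with $\gamma=5/(p+4)$.
\end{proof}

\appendix
\section{Approximation by smooth solutions}

Let $\Phi$, $\rho_0$ and $W$ be as in Definition \ref{d3}. Extend $\Phi$ by constants outside $[0,1]$, and let $\iota_n$ be a standard mollifier at scale $1/n$. Put
\begin{equation*}
\Phi_n(r)=\Big(1-\frac1n\Big)(\Phi*\iota_n)(r)+\frac rn\,,\qquad G_n(r)=\int_0^r\sqrt{\Phi_n'(s)}\,ds\,.
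\end{equation*}
Then $\Phi_n\to\Phi$ uniformly. The functions $\sqrt{\Phi_n'}$ are bounded in $L^2[0,1]$ and converge almost everywhere to $\sqrt{\Phi'}$. So they converge in $L^1$, and $G_n\to G$ uniformly.

Let $\omega_n$ be the image of $W$ under the heat semigroup at time $1/n$, with Neumann's boundary conditions if $\bb I=[0,1]$. Then $\omega_n\ge1$ is smooth, $\int\omega_n\,du=W(\bb I)$, and $\omega_n\,du\to W$ weakly. The map $W\mapsto\omega_n\,du$ does not increase distances in total variation. Finally, take profiles $\rho_{0,n}$ which are smooth in the sense of Section \ref{s4} and converge to $\rho_0$ in $L^1$. Denote by $\rho^n$, $Q^n$ and $J^n$ the solution, the current and the flux for these data.

\begin{proposition}\label{app}
There is a weak solution $\rho$ associated to $W$. Moreover, $Q^n\to Q$ uniformly on $[0,T]\times\bb I$, $\rho^n_t\to\rho_t$ weakly in $L^2[0,1]$ for each $t$, and $\|G_n(\rho^n)-G(\rho)\|_{2,T}\to0$.
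\end{proposition}

\begin{proof}
The functions $Q^n$ vanish at $t=0$ and are $1$-Lipschitz in $u$. They are equicontinuous in $t$ by Lemma \ref{flux}, since $M$ is integrable. So a subsequence converges uniformly to some $Q$. Define $\rho_t=\rho_0+\p_uQ_t$. Then $\rho^n_t\to\rho_t$ weakly, and $\rho$ has a jointly measurable version with values in $[0,1]$.

Write $\rho^n-\rho=\p_u(Q^n-Q)+\rho_{0,n}-\rho_0$ and recall that $\p_u\Phi_n(\rho^n)=\omega_nJ^n$. An integration by parts gives
\begin{equation*}
\Big|\int_0^T\<\Phi_n(\rho^n_t),\rho^n_t-\rho_t\>\,dt\Big|\le\|Q^n-Q\|_{\infty,T}\int_0^T\big(2+W(\bb I)M(t)\big)\,dt+T\|\rho_{0,n}-\rho_0\|_1\,,
\end{equation*}
which tends to zero. Using the uniform convergence of $\Phi_n$ and the weak convergence of $\rho^n$, we deduce that
\begin{equation*}
\int_0^T\<\Phi(\rho^n_t)-\Phi(\rho_t),\rho^n_t-\rho_t\>\,dt\to0\,.
\end{equation*}
By \eqref{G}, $G_n(\rho^n)\to G(\rho)$ in $L^2$. As $\Phi$ is monotone and uniformly continuous, we also get $\Phi(\rho^n)\to\Phi(\rho)$ in measure, and hence $\Phi_n(\rho^n)\to\Phi(\rho)$ in $L^2$. We can therefore pass to the limit in \eqref{eqW}, and $\rho$ is a weak solution. By Proposition \ref{uniq}, the whole sequence converges.
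\end{proof}

\end{document}
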